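\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\HH}{\mathrm H}
\newcommand{\U}{\mathrm U}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\hdg}{\mathrm{hdg}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Hodge groups]{Hodge groups of superelliptic jacobians: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We fix a separable polynomial $f(x)\in\C[x]$ of degree $n\ge4$, a prime
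$p\nmid n$, a power $q=p^r>2$, and a primitive $q$-th root of unity
$\zeta_q\in\C$. Put $E=\Q(\zeta_q)$ and $d=n-1$. Let $C_{f,q}$ be the smooth
projective curve with affine equation $y^q=f(x)$. The map
$(x,y)\mapsto(x,y^p)$ induces a homomorphism of Jacobians
$J(C_{f,q})\to J(C_{f,q/p})$, whose target is zero when $q=p$. The identity
component $J^{(f,q)}$ of its kernel has dimension $d\varphi(q)/2$.

The automorphism $\delta_q:(x,y)\mapsto(x,\zeta_qy)$ makes $E$ a subfield of
the endomorphism algebra $\End^0(J^{(f,q)})$, so that
\[ V:=\HH_1(J^{(f,q)},\Q) \]
is an $E$-vector space of dimension $d$. Restrict the canonical polarization
of $J(C_{f,q})$ to $J^{(f,q)}$. Its Riemann form can be written as
$\Tr_{E/\Q}(\alpha\phi_q)$, with $\alpha\in E$ purely imaginary and $\phi_q$
a nondegenerate Hermitian form on $V$ \cite[p.~531]{Ribet83}. The unitary
group $\U(V,\phi_q)$, regarded as an algebraic group over $\Q$, is connected of
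dimension $d^2\varphi(q)/2$. It contains the Hodge group $\Hdg(J^{(f,q)})$,
which preserves both the Riemann form and the action of $E$.

We give a short proof of the following theorem, due to Xue and Zarhin
\cite{XZ2} for $n>q$ and to Xue \cite{Xue} for $n<q$. (None of (A), (B), (C)
can hold for $q=2$, so assuming $q>2$ loses nothing.)

\begin{thm}\label{main}
Let $K\subseteq\C$ be a field containing the coefficients of $f$. Assume
either that $n\ge5$ and $\Gal(f/K)$ is $\mathbf S_n$ or $\mathbf A_n$, or that
$n=4$, $\zeta_q\in K$ and $\Gal(f/K)=\mathbf S_4$. Then
\[ \Hdg(J^{(f,q)})=\U(V,\phi_q) \]
in each of the following cases:
\begin{itemize}
\item[(A)] $n=q+1$;
\item[(B)] $p$ is odd and $n\not\equiv1\pmod q$;
\item[(C)] $p=2$, $n\not\equiv1\pmod q$ and $n\not\equiv q-1\pmod{2q}$.
\end{itemize}
\end{thm}

\begin{rem}
As in the earlier proofs, the Galois hypothesis enters only through Zarhin's
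theorem that it implies
\begin{equation}\label{eq:end}
\End^0(J^{(f,q)})=E.
\end{equation}
For $n\ge5$ see \cite[Theorem 1.1]{Z05}, whose case $n=5$, $p>5$ is repaired
in \cite{Z23}. For $n=4$ see \cite[Corollaries 1.5 and 5.3]{Z09}. The
condition $\zeta_q\in K$ is assumed in the introductions of \cite{XZ2} and
\cite{Xue}, ahead of their theorems. We keep it only for $n=4$, where it is a
hypothesis of Zarhin's theorem. In cases (A), (B), (C) our proof applies to
every $f$ satisfying \eqref{eq:end}. This condition is also necessary for the
conclusion, because the commutant of $\U(V,\phi_q)$ is $E$.
\end{rem}

\begin{rem}\label{rem:dim}
Write the reductive Lie algebra of $\Hdg(J^{(f,q)})$ as
$\hdg=\fc\oplus\hdg^{ss}$, with $\fc$ the center and $\hdg^{ss}=[\hdg,\hdg]$.
Since $\U(V,\phi_q)$ is connected, Theorem~\ref{main} follows from the two
inequalities
\begin{equation}\label{eq:dim}
\dim_\Q\hdg^{ss}\ge\frac{\varphi(q)}2(d^2-1),\qquad
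\dim_\Q\fc\ge\frac{\varphi(q)}2 .
\end{equation}
\end{rem}

The main task is to show that eigenspaces of $\delta_q$ which are not complex
conjugate give different simple factors of $\hdg^{ss}\otimes\C$. In \cite{Xue}
this uses projections onto pairs of factors \cite[Lemma 3.6]{XZ2}, Ribet's
lemma on subalgebras of products \cite[pp.~790--791]{Ribet76}, and a
seven-step case analysis of monotone even functions on $(\Z/q\Z)^*$. We keep
Xue's idea of comparing all Galois conjugates of two eigenspaces, but need none
of these three tools. We distinguish the simple factors directly, by the rank
of the adjoint action of the Hodge operator. For the arithmetic it is then
enough to look at where this rank vanishes. This takes one paragraph
(Lemma~\ref{lem:key}), which covers all primes $p$, and $n<q$ and $n>q$
together. Its device of stepping just past the end of an initial interval was
used by Zarhin \cite[Section 3]{Z04}, for $q=p$, in the study of endomorphism
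algebras.

We also prove the three further results that \cite{Xue} imports, and here the
ideas are not ours. Lemma~\ref{lem:serre} and its method are due to Serre
\cite[Section 4, Proposition 5]{Serre}; see also \cite[Lemma 3.3]{XZ2}.
Lemma~\ref{lem:coprime} condenses the argument of \cite[Section 2]{XZ2}. The
treatment of the center by odd characters condenses that of \cite{XZ1}.

Section 2 records the effect of Galois conjugation on the eigenspaces. In
Section 3 we deduce Theorem~\ref{main} from three facts about the integers
$[na/q]$, which are established in Section 4.

\section{Galois conjugation}

Let $G=(\Z/q\Z)^*$, and let a subscript $\C$ denote $\otimes_\Q\C$. Then
$V_\C=\bigoplus_{a\in G}V_a$, where $V_a$ is the $d$-dimensional space on which
$\delta_q$ acts as $\zeta_q^{-a}$. An element $u\in\End_E(V)_\C$ preserves each
$V_a$, and we denote its restriction by $u_a$.

\begin{lem}\label{lem:galois}
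Let $\fk$ be a $\Q$-Lie subalgebra of $\End_E(V)$. Let $\fk_a$ and $I_a$ be the
image and the kernel of the map $u\mapsto u_a$ on $\fk_\C$, and let $T$ be the
space of functions $a\mapsto\Tr(u_a)$ on $G$, for $u\in\fk_\C$.
\begin{itemize}
\item[(i)] If $\fk_a=\sL(V_a)$ for one $a\in G$, then this holds for all $a$.
\item[(ii)] If $I_a=I_b$, then $I_{as}=I_{bs}$ for all $s\in G$.
\item[(iii)] If $\tau\in T$ has rational values, then all its translates
$a\mapsto\tau(as)$ lie in $T$.
\end{itemize}
\end{lem}

\begin{proof}
Given $s\in G$, choose $\kappa\in\Aut(\C)$ with $\kappa(\zeta_q)=\zeta_q^s$, and
let it act on $V_\C$ as $1\otimes\kappa$. This action is semilinear and commutes
with $\delta_q$, so it maps $V_a$ onto $V_{as}$. Because $\fk$ is defined over
$\Q$, the map $u\mapsto u'=\kappa u\kappa^{-1}$ is a bijection of $\fk_\C$ onto
itself. It satisfies
\[ u'_{as}=\kappa u_a\kappa^{-1},\qquad \Tr(u'_{as})=\kappa(\Tr(u_a)). \]
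The first formula gives $\fk_{as}=\kappa\fk_a\kappa^{-1}$ and
$I_{as}=\kappa I_a\kappa^{-1}$, whence (i) and (ii). The second gives (iii), as
$s$ is arbitrary.
\end{proof}

\section{The Lie algebra of the Hodge group}

Represent each $a\in G$ by an integer $0<a<q$, write $[\,\cdot\,]$ for the
integer part, and put
\[ n_a=[na/q],\qquad h(a)=n_a(d-n_a). \]
Since $na/q$ is not an integer, $n_a+n_{-a}=d$, and so $h(-a)=h(a)$.

The forms $x^{i-1}dx/y^a$ with $1\le i\le n_a$ are a basis of the
$\zeta_q^{-a}$-eigenspace of $\delta_q^*$ on the holomorphic differentials of
$C_{f,q}$. Hence, in the Hodge decomposition $V_\C=\HH^{-1,0}\oplus\HH^{0,-1}$,
the space $V_a\cap\HH^{-1,0}$ has dimension $n_a$ (see \cite{Z05} or
\cite[Section 1]{XZ2}). Let $F$ be the Hodge operator, equal to $1/2$ on
$\HH^{-1,0}$ and to $-1/2$ on $\HH^{0,-1}$. Then $F_a$ has these two
eigenvalues with multiplicities $n_a$ and $d-n_a$.

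We use the following standard properties of the Hodge group of a complex
abelian variety (see \cite{Ribet83} or \cite[Section 1]{XZ2}): $\hdg$ acts
semisimply on $V$, its commutant is the endomorphism algebra, and
$F\in\hdg_\C$. By \eqref{eq:end}, the commutant of $\hdg_\C$ is $E_\C$, which
acts on each $V_a$ by scalars. Thus $V_a$ is irreducible under $\hdg_\C$. As
$\fc_\C\subseteq E_\C$, it is irreducible under $\hdg^{ss}_\C$ as well.

\begin{lem}[Serre]\label{lem:serre}
Let $W$ be a complex vector space of dimension $d\ge2$, and let
$\fg\subseteq\sL(W)$ be a semisimple Lie subalgebra acting irreducibly. Suppose
that $\fg$ contains $u=P-(m/d)\Id$, where $P$ is an idempotent of rank $m$ and
$\gcd(m,d)=1$. Then $\fg=\sL(W)$.
\end{lem}

\begin{proof}
Suppose that $\fg$ is not simple. Then $W=W'\otimes W''$, with both factors of
dimension greater than $1$, and $u=u'\otimes1+1\otimes u''$. If $u'$ and $u''$
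each had two distinct eigenvalues, $u$ would have at least three. So one of
them, say $u''$, has a single eigenvalue. Then $\dim W''$ divides both $m$ and
$d$, a contradiction.

Thus $\fg$ is simple, say of rank $\ell$. The corresponding connected subgroup
of $\mathrm{SL}(W)$ contains $\exp(2\pi iu)$, a scalar of order $d$. The center
of a connected almost simple group of rank $\ell$ has order at most $\ell+1$
\cite[Planches I--IX]{Bourbaki}. Hence $\ell\ge d-1$, and $\fg$ contains a
Cartan subalgebra of $\sL(W)$. In a suitable basis $w_1,\dots,w_d$, therefore,
$\fg$ is spanned by the traceless diagonal matrices and some of the matrix
units $e_{ij}$, $i\ne j$. For fixed $j$, the span of $w_j$ and the $w_i$ with
$e_{ij}\in\fg$ is $\fg$-stable, since $[e_{ki},e_{ij}]=e_{kj}$ for $k\neq j$.
By irreducibility this span is $W$, so $\fg$ contains every $e_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
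We prove the two inequalities \eqref{eq:dim}.

\emph{The semisimple part.} Take $\fk=\hdg^{ss}$ in Lemma~\ref{lem:galois}.
The component of $F$ in $\fk_\C$ acts on $V_a$ as the traceless part of $F_a$.
By Lemma~\ref{lem:coprime} some $n_a$ is prime to $d$, and for this $a$
Lemma~\ref{lem:serre} gives $\fk_a=\sL(V_a)$. By Lemma~\ref{lem:galois}(i),
restriction induces isomorphisms
\[ \fk_\C/I_a\cong\sL(V_a)\qquad\text{for all }a\in G. \]
They identify the operator induced by $\ad F$ on $\fk_\C/I_a$ with $\ad F_a$.
The image of $\ad F_a$ consists of the two off-diagonal blocks relative to the
eigenspaces of $F_a$, so
\[ \operatorname{rank}\bigl(\ad F\text{ on }\fk_\C/I_a\bigr)=2h(a). \]
In particular, the ideal $I_a$ determines $h(a)$. If $I_a=I_b$,
Lemma~\ref{lem:galois}(ii) now gives $h(as)=h(bs)$ for all $s\in G$, and so
$b=\pm a$ by Lemma~\ref{lem:key}. Hence there are at least $\varphi(q)/2$
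distinct ideals $I_a$. Each is the sum of all simple factors of $\fk_\C$ but
one, and the omitted factor has dimension $d^2-1$. This proves the first
inequality.

\emph{The center.} Take $\fk=\hdg$ in Lemma~\ref{lem:galois}. The traces
$\Tr(u_a)$ vanish for $u\in\hdg^{ss}_\C$, so $\dim_\Q\fc\ge\dim_\C T$. The space
$T$ contains $\tau(a)=\Tr(F_a)=n_a-d/2$, and hence all translates of $\tau$.
For each character $\chi$ of $G$ with $\chi(-1)=-1$, it therefore contains the
function
\[ a\longmapsto\sum_{s\in G}\chi(s)\tau(as)
   =\bar\chi(a)\sum_{s\in G}\chi(s)n_s . \]
By Lemma~\ref{lem:fourier} this is a nonzero multiple of $\bar\chi$. There are
$\varphi(q)/2$ such characters, and they are linearly independent. This proves
the second inequality.
\end{proof}

\section{Arithmetic lemmas}

\begin{lem}\label{lem:key}
If $c\in G$ satisfies $h(cs)=h(s)$ for all $s\in G$, then $c=\pm1$.
\end{lem}

\begin{proof}
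Suppose not. As $h$ is even, we may take $c$ to be an integer with $1<c<q/2$.
Then $n_1\le n_c\le d/2$, so $h(c)=h(1)$ forces $n_c=n_1$. This gives
$(c-1)n<q$, hence $n_c=n_1=0$; that is, $c<L:=q/n$. Let $b\ge1$ be the largest
integer prime to $p$ with $cb<L$, and let $s$ be the next integer prime to $p$.
Then $s\le cb$, because $cb$ is prime to $p$ and exceeds $b$. Also
$s\le b+2\le3b$. Therefore
\[ s<L\le cs<3L<q . \]
So $n_s=0$ while $n_{cs}\in\{1,2\}$. Since $d\ge3$, we get $h(s)=0\ne h(cs)$, a
contradiction.
\end{proof}

The next lemma is the only place where (A), (B), (C) are needed.

\begin{lem}\label{lem:coprime}
In each of the cases \textup{(A), (B), (C)} there is an $a\in G$ with
$\gcd(n_a,d)=1$.
\end{lem}

\begin{proof}
In case (A) we have $n_1=1$. In the other cases $q\nmid d$. Put $t=\gcd(d,q)$,
$d=td'$ and $q=tq'$, so that $p\mid q'$ and $p\nmid d'$. Choose integers $a,k$
with $0<a<q'$ and
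\[ d'a-q'k=1 . \]
If $t>1$ and $p\mid k$, replace $(a,k)$ by $(a+q',k+d')$, which solves the same
equation. Now $a$ is prime to $p$, and $k$ is prime to both $d'$ and $t$, hence
to $d$. Moreover
\[ na=qk+(a+t), \]
and $a+t\ne q$ because $p\nmid na$. So it suffices to prove $a+t\le q$, for then
$0<a<q$ and $n_a=k$.

If no replacement was made, $a+t\le q'-1+t\le tq'$. Otherwise
$a+t\le2q'-1+t$, which is at most $tq'$ for $t\ge3$, since $(t-2)(q'-1)\ge1$.
The inequality can thus fail only if $t=p=2$ and $a=q-1$. In that case $k$ and
$n$ are odd, and
\[ q-n\equiv n(q-1)=q(k+1)+1\equiv1\pmod{2q}, \]
which (C) excludes.
\end{proof}

\begin{lem}\label{lem:fourier}
If $\chi$ is a character of $G$ with $\chi(-1)=-1$, then
$\sum_{a\in G}\chi(a)n_a\neq0$.
\end{lem}

\begin{proof}
Let $\langle a\rangle$ be the least positive residue of $a$ modulo $q$. From
$qn_a=n\langle a\rangle-\langle na\rangle$ we obtain
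\[ \sum_{a\in G}\chi(a)n_a=\bigl(n-\bar\chi(n)\bigr)B,\qquad
   B=\frac1q\sum_{a\in G}\chi(a)\langle a\rangle . \]
The first factor is nonzero, as $n>1$. Let $\chi_0$ be the primitive character
inducing $\chi$. Its conductor $q_0>1$ is a power of $p$, so the Dirichlet
characters $\chi$ and $\chi_0$ agree on all integers. Grouping the terms of $B$
by their residues modulo $q_0$, and using $\sum_{b=1}^{q_0}\chi_0(b)=0$, gives
$B=q_0^{-1}\sum_{b=1}^{q_0}\chi_0(b)b$. This is the generalized Bernoulli number
$B_{1,\chi_0}$. As $\chi_0$ is odd and primitive, it is a nonzero multiple of
$L(1,\bar\chi_0)$, which is nonzero by Dirichlet's theorem
\cite[Theorem 4.9 and Corollary 4.4]{Washington}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourbaki} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie},
Chapitres 4, 5 et 6, Hermann, Paris, 1968.

\bibitem{Ribet76} K. A. Ribet, \emph{Galois action on division points of
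abelian varieties with real multiplications}, Amer. J. Math. \textbf{98}
(1976), 751--804.

\bibitem{Ribet83} K. A. Ribet, \emph{Hodge classes on certain types of abelian
varieties}, Amer. J. Math. \textbf{105} (1983), 523--538.

\bibitem{Serre} J.-P. Serre, \emph{Sur les groupes de Galois attach\'es aux
groupes $p$-divisibles}, Proceedings of a Conference on Local Fields
(Driebergen, 1966), Springer, Berlin, 1967, 118--131.

\bibitem{Washington} L. C. Washington, \emph{Introduction to cyclotomic
fields}, 2nd ed., Graduate Texts in Math. \textbf{83}, Springer, New York, 1997.

\bibitem{Xue} J. Xue, \emph{Hodge groups of certain superelliptic jacobians
II}, arXiv:1101.1743.

\bibitem{XZ1} J. Xue and Yu. G. Zarhin, \emph{Centers of Hodge groups of
superelliptic jacobians}, Transform. Groups \textbf{15} (2010), 449--482;
arXiv:0907.1563.

\bibitem{XZ2} J. Xue and Yu. G. Zarhin, \emph{Hodge groups of certain
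superelliptic jacobians}, Math. Res. Lett. \textbf{17} (2010), 371--388;
arXiv:0910.2676.

\bibitem{Z04} Yu. G. Zarhin, \emph{The endomorphism rings of jacobians of
cyclic covers of the projective line}, Math. Proc. Cambridge Philos. Soc.
\textbf{136} (2004), 257--267; arXiv:math/0103203.

\bibitem{Z05} Yu. G. Zarhin, \emph{Endomorphism algebras of superelliptic
jacobians}, Geometric Methods in Algebra and Number Theory, Progr. Math.
\textbf{235}, Birkh\"auser, Boston, 2005, 339--362.

\bibitem{Z09} Yu. G. Zarhin, \emph{Endomorphisms of superelliptic jacobians},
Math. Z. \textbf{261} (2009), 691--707, 709; corrected version,
arXiv:math/0605028.

\bibitem{Z23} Yu. G. Zarhin, \emph{Superelliptic Jacobians and central simple
representations}, arXiv:2305.12022.

\end{thebibliography}

\end{document}
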